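\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\DeclareMathOperator{\id}{id}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Faithful flatness of cosemisimple Hopf algebras\\ follows from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirvasitu proved that a cosemisimple Hopf algebra $H$ is left and right faithfully flat over each Hopf subalgebra $A$. The existing proofs first split $A\to H$ as a bimodule map, using duality for comodules, and then appeal to descent, relative Hopf modules or separable functors. We replace both stages with one identity, which holds for any comodule projection of $H$ onto $A$ and is immediate from the antipode axiom. Used twice, it exhibits $H$ as a direct summand of the free $A$-module $H\otimes A$. It also shows in a few lines that the coalgebra $H/HA^+$ is cosemisimple.
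\end{abstract}

\noindent{\em Keywords: cosemisimple Hopf algebra, Hopf subalgebra, faithfully flat, projective module, coseparable coalgebra}

\tableofcontents

\section*{Introduction}

A group algebra is free over the algebra of any subgroup, with a set of coset representatives as a basis. Freeness can fail for general Hopf algebras, and Montgomery asked whether faithful flatness survives (\cite[Question 3.5.4]{Mon}). It does for commutative and for cocommutative Hopf algebras (\cite{Tak}), but not always (\cite{Sch}), and even flatness over a finite-dimensional Hopf subalgebra can fail (\cite{Sk25}). For cosemisimple Hopf algebras, which include those attached to compact quantum groups, the answer is positive. This is Chirvasitu's theorem \cite[Theorem 2.1]{Chi}, and our purpose is to simplify its proof.

The earlier proofs have two stages. The first, due to Chirvasitu, shows that a Hopf subalgebra $A$ of a cosemisimple $H$ is a direct summand as an $A$-bimodule. One decomposes $H$ into simple subcoalgebras, identifies their products with coefficient coalgebras of tensor products of comodules, and uses duals to locate those products.

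The second stage passes from the bimodule splitting to faithful flatness. In \cite{Chi} this rests on a descent theorem of Mesablishvili (\cite{Mes}). Bichon (\cite{Bic}) instead proves directly that induction is an equivalence between $A$-modules and a category of relative Hopf modules. The shortest version we know, and the work closest to ours, is Skryabin's remark following \cite[Theorem 9.3]{Sk26}. The bimodule splitting makes $-\otimes_AH$ a separable functor, which therefore reflects projectivity (\cite{NVV}). One can then conclude from the Galois isomorphism $H\otimes_AH\cong (H/HA^+)\otimes H$.

Here one computation does the work of both stages. We take any right $H$-comodule projection $p:H\to A$, put $\varphi=\eps\circ p$, and observe that
\[
  y_1\,p\bigl(S(y_2)\,x\,z_1\bigr)\,S(z_2)=\varphi\bigl(S(y)\,x_1\,z\bigr)\,x_2 .
\]
Taking $y,z\in A$ shows that $\varphi$ is $A$-invariant, and taking $z=1$ then verifies a formula for an $A$-linear section of the multiplication $H\otimes A\to H$. The argument needs no simple subcoalgebras, dual comodules, Galois isomorphism or separable functors, and it never inverts the antipode. Cosemisimplicity enters only through the existence of $p$.

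Section \ref{se.prelim} fixes notation. Section \ref{se.main} contains the whole proof, followed by remarks on the origin of its ingredients. In Section \ref{se.quot} the same identity gives the companion result \cite[Theorem 2.5]{Chi}, that $H/HA^+$ is cosemisimple.

\section{Preliminaries}\label{se.prelim}

The ground field $k$ is arbitrary, and $\otimes$ means $\otimes_k$. A Hopf algebra $H$ has comultiplication $\Delta(x)=x_1\otimes x_2$, counit $\eps$ and antipode $S$; right coactions are written $v\mapsto v_0\otimes v_1$. A \emph{Hopf subalgebra} is a subalgebra $A\le H$ with $\Delta(A)\subseteq A\otimes A$ and $S(A)\subseteq A$. We set $A^+=A\cap\ker\eps$.

A coalgebra is \emph{cosemisimple} if it is a sum of simple subcoalgebras. Equivalently, every subcomodule of every right comodule has a complementary subcomodule (\cite[\S2.4]{Mon}).

Reversing both the multiplication and the comultiplication of $H$ gives a Hopf algebra $H^{\mathrm{op,cop}}$ with the same antipode. It has the same subcoalgebras and Hopf subalgebras as $H$, and in particular it is cosemisimple when $H$ is. This operation exchanges left and right modules.

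\section{Main result}\label{se.main}

\begin{theorem}\label{th.main}
Let $A$ be a Hopf subalgebra of a cosemisimple Hopf algebra $H$. Then $H$ is projective and faithfully flat, both as a right and as a left $A$-module.
\end{theorem}

\begin{proof}
Passing to $H^{\mathrm{op,cop}}$ reduces the left-handed statement to the right-handed one.

Write $H=A\oplus B$ as right $H$-comodules, let $p:H\to A$ be the projection along $B$, and put $\varphi=\eps\circ p$. Applying $\eps\otimes\id$ to $\Delta(p(x))=p(x_1)\otimes x_2$ gives $p(x)=\varphi(x_1)x_2$. Hence, for all $x,y,z\in H$,
\begin{equation}\label{eq.key}
\begin{aligned}
  y_1\,p\bigl(S(y_2)xz_1\bigr)\,S(z_2)
  &=\varphi\bigl(S(y_3)x_1z_1\bigr)\,y_1S(y_2)\,x_2\,z_2S(z_3)\\
  &=\varphi\bigl(S(y)x_1z\bigr)\,x_2 .
\end{aligned}
\end{equation}

If $y,z\in A$ and $x\in B$, then the left side of \eqref{eq.key} lies in $A$ and the right side in $B$. Both therefore vanish, and applying $\eps$ gives $\varphi(S(y)xz)=0$. Since $\varphi$ is zero on $B$ and equals $\eps$ on $A$, we obtain
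\begin{equation}\label{eq.inv}
  \varphi\bigl(S(a)\,x\,a'\bigr)=\eps(a)\,\varphi(x)\,\eps(a')
  \qquad(a,a'\in A,\ x\in H).
\end{equation}
In particular $p$ is right $A$-linear: $p(xa)=\varphi(x_1a_1)x_2a_2=p(x)a$.

Now choose a $k$-linear projection $s:H\to H$ with kernel $HA^+$, and consider the maps
\[
  H\xrightarrow{\ \alpha\ }H\otimes H\xrightarrow{\ \beta\ }H\otimes A\xrightarrow{\ \mu\ }H,
\]
where $\mu$ is multiplication and
\[
  \alpha(x)=s(x_1)\otimes x_2,\qquad
  \beta(y\otimes x)=y_1\otimes p\bigl(S(y_2)x\bigr).
\]
With $A$ acting on the last tensorands, all three are right $A$-linear: $\beta$ because $p$ is, and $\alpha$ because $s(xa)=\eps(a)s(x)$ for $a\in A$. By \eqref{eq.key} with $z=1$,
\[
  \mu\beta\alpha(x)=\varphi\bigl(S(s(x_1))\,x_2\bigr)\,x_3
  =\varphi\bigl(S(x_1)\,x_2\bigr)\,x_3=x .
\]
For the middle equality, note that $s(y)-y\in HA^+$ for all $y$, while $\varphi$ vanishes on $S(HA^+)H\subseteq S(A^+)H$ by \eqref{eq.inv}.

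Thus $H$ is a direct summand of the free right $A$-module $H\otimes A$, so it is projective and hence flat. It is faithfully flat because $p\otimes_A\id$ maps $H\otimes_AN$ onto $N$ for every left $A$-module $N$.
\end{proof}

\begin{remark}
Let $H=kG$ and $A=kK$ for a subgroup $K\le G$. Then $\varphi$ is the indicator function of $K$, and we may let $s$ send $g\in G$ to a chosen representative $t$ of the coset $gK$. The section becomes $\beta\alpha(g)=t\otimes t^{-1}g$, the usual coset decomposition.
\end{remark}

\begin{remark}
The right-handed conclusion used only that $A$ has a complement as a right $H$-comodule, so it holds under that hypothesis in any Hopf algebra. Compare \cite[Proposition 5.16]{CK}, where faithful flatness is obtained when the complement is a subcoalgebra. A complement as a one-sided $A$-\emph{module} would not suffice, by the examples of \cite{Sk25} (see \cite[\S3]{Bic}).
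\end{remark}

\begin{remark}
Several of the ingredients have appeared before. The maps $p$ and $\varphi$ are those of \cite{Chi}, and the functionals $\varphi(S(y)\,\cdot\,)$ form the relative Fourier transform used there to study positivity. For $A=k$ and $z=1$, \eqref{eq.key} is the classical identity for integrals behind the dual Maschke theorem (\cite[\S14.0]{Swe}). Projectivity also follows from faithful flatness, by \cite{MW}.

The map $\beta$ is $\id\otimes p$ composed with $y\otimes x\mapsto y_1\otimes S(y_2)x$, which lifts the inverse Galois map. So $\beta\alpha$ is a section that could be extracted from the separable functor argument of \cite{Sk26}, and it is akin to the strong connections of \cite{BB}. The simplification is that \eqref{eq.key} checks this section directly and also supplies the invariance \eqref{eq.inv} that the check requires. Neither the bimodule splitting nor a theorem exploiting it has to be established separately. The results of \cite{Bic,Sk26} also cover right coideal subalgebras admitting a bimodule retraction, which we do not treat.
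\end{remark}

\section{The quotient coalgebra is cosemisimple}\label{se.quot}

The left ideal $HA^+$ is also a coideal, so $C=H/HA^+$ is a coalgebra; write $\ol x$ for the class of $x\in H$. In \cite{Chi} the next result is deduced from faithful flatness, through an equivalence of categories and a study of projective relative Hopf modules. It too follows directly from \eqref{eq.key} and \eqref{eq.inv}.

\begin{theorem}
If $A$ is a Hopf subalgebra of a cosemisimple Hopf algebra $H$, then $C=H/HA^+$ is cosemisimple.
\end{theorem}

\begin{proof}
By \eqref{eq.inv}, the formula $\langle\ol y,\ol x\rangle=\varphi(S(y)x)$ defines a bilinear form on $C$. For $c,d\in C$ it satisfies
\begin{equation}\label{eq.cosep}
  \langle c_1,c_2\rangle=\eps(c),\qquad
  c_1\langle c_2,d\rangle=\langle c,d_1\rangle d_2 .
\end{equation}
The first equation is the antipode axiom. The second is the image in $C$ of \eqref{eq.key} with $z=1$, since $\ol{ha}=\eps(a)\ol h$ for $a\in A$ and $\eps\circ p=\varphi$.

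These equations say that $C$ is coseparable, and we finish with the usual averaging argument. Let $U\le V$ be right $C$-comodules and $r:V\to U$ a $k$-linear retraction. Define $\omega:U\otimes C\to U$ by $\omega(u\otimes d)=u_0\langle u_1,d\rangle$. By \eqref{eq.cosep} we have $\omega(u_0\otimes u_1)=u$, and $\omega$ is colinear for the coaction $\id\otimes\Delta$ on $U\otimes C$. Therefore $v\mapsto\omega(r(v_0)\otimes v_1)$ is a colinear retraction of $V$ onto $U$, whose kernel is a subcomodule complementary to $U$.
\end{proof}

\end{document}
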